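\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\R P}
\newcommand{\CP}{\C P}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TOP}{\mathrm{TOP}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Origami forms and exotic smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{origami manifold, toric origami manifold, folded symplectic form, exotic smooth structure, homotopy projective space}
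\subjclass[2020]{Primary: 53D05; Secondary: 57R17, 57R55, 57R67}

\begin{abstract}
We show that the existence of an origami form depends on the smooth structure. In every even dimension $2n\geq 4$ we find a closed nonorientable manifold that is homeomorphic to an origami manifold, has the same stable tangent bundle, and carries a folded symplectic form, but has no origami form. When $n\equiv 2,3 \pmod 4$ there is such an exotic copy of the toric origami manifold $\RP^{2n}$. We also prove that an origami manifold homotopy equivalent to $\RP^6$ is diffeomorphic to it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A folded symplectic form is a closed $2$-form that degenerates, as mildly as possible, along a hypersurface. It is an origami form when its kernel on that hypersurface integrates to a circle fibration. This extra condition lets one cut the manifold into closed symplectic pieces, and it underlies the classification of toric origami manifolds by Cannas da Silva, Guillemin and Pires \cite{CGP}. The existence of folded forms is a matter of homotopy theory: Cannas da Silva proved that an orientable manifold has one exactly when it is stably almost complex \cite{Ca}. Here we ask whether any criterion of this kind can describe the manifolds that have origami forms.

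We show that none can. \emph{In every even dimension $2n\geq 4$ there are two homeomorphic closed manifolds, with the same stable tangent bundle and both carrying folded symplectic forms, such that one has an origami form and the other does not} (Theorem~\ref{thm:main}). The examples come in two families. For the first, we prove that an origami manifold homotopy equivalent to $\RP^{2n}$ is the real blow-up of a homotopy $\CP^n$ along a homology $\CP^{n-1}$ (Theorem~\ref{thm:structure}). It follows that the Cappell--Shaneson exotic $\RP^4$ has no origami form, and that $\RP^6$ is the only origami manifold in its homotopy type. A signature computation then gives an exotic $\RP^{2n}$ with no origami form whenever $n\equiv 2,3\pmod 4$ (Theorem~\ref{thm:RP}). The second family consists of aspherical manifolds and covers every $n\geq 3$ (Theorem~\ref{thm:aspherical}). There the obstruction is Rokhlin's theorem, and it persists after connected sums with $S^n\times S^n$.

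The published nonexistence results that we know all concern torus actions. Masuda and Park \cite{MP} and Holm and Pires \cite{HP} restrict the fundamental group of a toric origami manifold, and \cite{HP} uses this and the Euler characteristic to find $4$-manifolds with $T^2$ actions that are not toric origami. Ayzenberg, Masuda, Park and Zeng \cite{AMPZ} find quasitoric manifolds that are not toric origami. Those arguments work with the origami template. Ours assume no symmetry and exclude all origami forms. They do use nonorientability, which forces the fold to be homologically nontrivial. In particular, we do not decide whether every closed orientable stably almost complex manifold of dimension at least six is origami.

Section~\ref{sec:background} fixes notation and constructs folded forms on the manifolds that we need. Projective spaces are treated in Section~\ref{sec:RP} and aspherical manifolds in Section~\ref{sec:aspherical}. Section~\ref{sec:main} combines the two families.

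\section{Origami manifolds and their folds}\label{sec:background}

Manifolds are smooth unless they are called topological. Throughout, $M$ is closed and connected of dimension $2n$, and $\LL=\det TM$, with structure group $\{\pm1\}$.

\subsection{Origami forms.}
We use the definitions of \cite[\S 2.1]{CGP}. A closed $2$-form $\omega$ on $M$ is a {\bf folded symplectic form} if $\omega^n$ is transverse to the zero section and $\omega$ restricts to a form of maximal rank on the zero set of $\omega^n$. This zero set is the {\bf fold}. The form is an {\bf origami form} if the kernel of the restriction is tangent to a fibration of the fold by oriented circles. Each component $Z$ of the fold is then a principal circle bundle
$$\pi\colon Z\longrightarrow B$$
over a closed symplectic manifold $B$ of dimension $2n-2$. In particular $Z$ is orientable. It need not be co\"orientable.

\begin{example}\label{ex:RP}
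The standard symplectic form on $\C^n$, pulled back to $S^{2n}\subset\C^n\oplus\R$, descends to an origami form on $\RP^{2n}$. With the standard torus action this is a toric origami manifold \cite{CGP}. Its fold is $\RP^{2n-1}$, fibered over $\CP^{n-1}$.
\end{example}

\begin{example}\label{ex:Klein}
Let $K$ be the Klein bottle, the quotient of $\R^2$ by $(s,t)\mapsto(s+1,t)$ and $(s,t)\mapsto(-s,t+1)$. Let $\gamma\subset K$ be the circle $t=\frac12$. If $(X,\omega_X)$ is a closed symplectic manifold, then $\cos(\pi t)\,ds\wedge dt+\omega_X$ is an origami form on $K\times X$. Its fold $\gamma\times X$ is co\"orientable.
\end{example}

All of our obstructions start from the following facts.

\begin{lemma}\label{le:fold}
Let $M$ be an origami manifold.
\begin{enumerate}
\item If $c\in H^{2n-1}(M;\Z/2)$ and $\langle w_1(M)\,c,[M]\rangle=1$, then $\langle c,[Z]\rangle=1$ for some component $Z$ of the fold.
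\item For each component $Z$, the class of the fiber is central in $\pi_1(Z)$, and the quotient by the subgroup it generates is $\pi_1(B)$.
\item A class in $H^1(Z;\Z/2)$ that vanishes on the fiber is pulled back from $B$. A map from $Z$ to an aspherical space that is null-homotopic on the fiber factors through $B$ up to homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
The fold is the zero set of a transverse section of $\Lambda^{2n}T^*M\cong\LL$, so it is Poincar\'e dual to $w_1(M)$. This gives (1). Statement (2) holds for every principal circle bundle, and (3) follows from it.
\end{proof}

Here is a first consequence. The argument is a familiar one for circle actions; compare \cite{BH}.

\begin{cor}\label{cor:negative}
A closed nonorientable manifold of dimension $2n\geq4$ with negative sectional curvature has no origami form.
\end{cor}

\begin{proof}
Let $Z$ be a component of the fold of an origami form. If its fiber is null-homotopic in $M$, the inclusion of $Z$ factors through $B$ up to homotopy. Otherwise $\pi_1(Z)$ maps into the centralizer of a nontrivial element, which is infinite cyclic, and the inclusion factors through a circle. In both cases $[Z]=0$ in $H_{2n-1}(M;\Z/2)$. Hence $w_1(M)=0$.
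\end{proof}

\subsection{Folded forms on nonorientable manifolds.}
The existence theorem in \cite{Ca} is stated for orientable manifolds, so we prove the version that we need. As in that paper, the source of flexibility is Eliashberg's folding theorem \cite{El}.

A {\bf fold map} between manifolds of equal dimension has the local form $(x_1^2,x_2,\dots,x_{2n})$ at each singular point. Its Jacobian vanishes transversally and it immerses its singular set, so it pulls a symplectic form back to a folded symplectic form. Using Riemannian metrics, write a $2$-jet as a linear part $A$ and a quadratic part $Q$. Call the jet {\bf admissible} if $A$ is invertible, or if $\ker A$ is a line and $Q(\ker A)\not\subset\im A$. We use Ando's form of the folding theorem.

\begin{theorem}[{\cite[Theorem 0.1]{An}}]\label{thm:Ando}
Let $U$ and $P$ be connected manifolds without boundary, of the same dimension at least $2$, and let $C\subset U$ be closed. Suppose that there is a continuous section of admissible jets of maps $U\to P$ which near $C$ is the jet of a fold map $f$. Then some fold map $U\to P$ agrees with $f$ near $C$.
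\end{theorem}

\begin{proposition}\label{prop:folded}
Let $E$ be either the trivial bundle $\R^{2n}$ or $\LL\otimes\R^{2n}$. If $TM$ is stably isomorphic to $E\oplus\LL$, then $M$ has a folded symplectic form.
\end{proposition}

\begin{proof}
The bundle $E$ is flat, with holonomy in $\{\pm1\}$, which preserves the standard symplectic form $\omega_0$. Choose a section $\sigma$ of $E$ with a finite set $S$ of nondegenerate zeros. It defines a map
$$f\colon U=M\setminus S\longrightarrow P=(\R^{2n}\setminus 0)/\pm1,\qquad f^*TP=E.$$
Choose disjoint closed balls around the points of $S$ on which $\nabla\sigma$ is invertible, and let $C$ be their union with $S$ removed. Give $M$ a metric for which $f$ is a local isometry near $C$.

Since $2n+1>\dim M$, there is an isomorphism $\Phi\colon TM\oplus\R\to E\oplus\LL$. Over a ball the space of such isomorphisms has two components. Each contains the direct sum of $\nabla\sigma$ with a trivialization of $\LL$. After a homotopy, $\Phi$ has this form near each of our balls.

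Write $\Phi(v,0)=(Av,\lambda(v))$, let $e$ be the $E$-component of $\Phi(0,1)$, and set $Q(v)=|\lambda(v)|^2e$. The map $\lambda$ is injective on $\ker A$, and $E=\im A+\R e$. Therefore $(A,Q)$ is admissible at every point. Near $C$ it is $(df,0)$, the jet of $f$. Theorem~\ref{thm:Ando} gives a fold map $U\to P$ equal to $f$ near $C$. The pullback of $\omega_0$ is folded symplectic on $U$, and it extends over $S$ as the symplectic form $\sigma^*\omega_0$.
\end{proof}

\section{Origami forms on homotopy projective spaces}\label{sec:RP}

A {\bf homotopy $\RP^{2n}$} is a closed manifold homotopy equivalent to $\RP^{2n}$. We assume $n\geq2$.

\begin{lemma}\label{le:RPfolded}
Every homotopy $\RP^{2n}$ has stable tangent bundle $(2n+1)\LL$ and has a folded symplectic form.
\end{lemma}

\begin{proof}
The stable fiber homotopy type of the tangent bundle is a homotopy invariant \cite{At}, and over a real projective space it determines the stable bundle \cite[II, \S6]{Ad}. Now apply Proposition~\ref{prop:folded} with $E=\LL\otimes\R^{2n}$.
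\end{proof}

Let $B$ be a closed codimension two submanifold of $Y$. The {\bf real blow-up} $Y_B$ is obtained by removing an open tubular neighborhood of $B$ and identifying antipodal points on each normal circle. The real blow-up of $\CP^n$ along $\CP^{n-1}$ is $\RP^{2n}$, and we write
$$r\colon\RP^{2n}\longrightarrow\CP^n$$
for the blow-down map. If $h\colon Y\to\CP^n$ is transverse to $\CP^{n-1}$ with preimage $B$, then $Y_B$ is the transverse pullback of $h$ along $r$. It comes with a map $\widehat h\colon Y_B\to\RP^{2n}$.

\begin{theorem}\label{thm:structure}
Let $M$ be a homotopy $\RP^{2n}$ with an origami form. Then there are a closed manifold $Y$ and a homotopy equivalence $h\colon Y\to\CP^n$, transverse to $\CP^{n-1}$, such that:
\begin{enumerate}
\item $B=h^{-1}(\CP^{n-1})$ is the base of a component of the fold, and $B\to\CP^{n-1}$ is an isomorphism on integral homology;
\item $M$ is diffeomorphic to $Y_B$, and $\widehat h$ is a homotopy equivalence.
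\end{enumerate}
\end{theorem}

\begin{proof}
Let $a=w_1(M)$. Since $a^{2n}\neq0$, Lemma~\ref{le:fold} gives a component $Z\to B$ of the fold with $\langle a^{2n-1},[Z]\rangle=1$. As $\dim B=2n-2$, the class $a|_Z$ is not pulled back from $B$. So $a$ is nonzero on the fiber.

Let $\widetilde M$ be the universal cover, a homotopy sphere, and let $\iota$ be the deck transformation. The preimage $\widetilde Z$ of $Z$ is connected. The circle action on $Z$ lifts to a free action on $\widetilde Z$ of the double cover of the circle, with quotient $B$, and the element $-1$ acts as $\iota$. Thus $\iota|_{\widetilde Z}$ is isotopic to the identity.

The hypersurface $\widetilde Z$ separates $\widetilde M$. Since $\iota$ reverses the orientation of $\widetilde M$ and preserves that of $\widetilde Z$, it exchanges the two sides. Let $W$ be the closure of one side. Then $M$ is obtained from $W$ by identifying $z$ with $\iota z$ on the boundary, and $\widetilde M=W\cup_\iota W$. The gluing map is isotopic to the identity, so $\widetilde M$ is diffeomorphic to the double of $W$, which retracts onto $W$. A retract of a homotopy $2n$-sphere with $H_{2n}=0$ is simply connected and acyclic. Hence $W$ is contractible, and $\widetilde Z$ is an integral homology sphere.

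By the Gysin sequence, $H^*(B;\Z)=\Z[x]/(x^n)$, where $x$ is the Euler class of $\widetilde Z\to B$. The classifying map $B\to\CP^{n-1}$ is therefore a homology isomorphism. Let $D\to B$ be the associated disc bundle and put $Y=W\cup_{\widetilde Z}D$, so that $M=Y_B$. Map $D$ to a tubular neighborhood of $\CP^{n-1}\subset\CP^n$ by a bundle map. The complement of this neighborhood is a ball, and we extend over $W$ by mapping into that ball. This defines $h$.

The map $h$ is a homology isomorphism on $W$, $D$ and $\widetilde Z$, hence on $Y$. Since $\pi_1(\widetilde Z)\to\pi_1(D)$ is onto, $Y$ is simply connected, and so $h$ is a homotopy equivalence. Finally, $\widehat h$ is an isomorphism on $\pi_1$, and its lift $\widetilde M\to S^{2n}$ is a homology isomorphism on $W$, $\iota W$ and $\widetilde Z$. So $\widehat h$ is a homotopy equivalence as well.
\end{proof}

Cappell and Shaneson constructed a homotopy $\RP^4$ that is not smoothly $s$-cobordant to $\RP^4$ \cite{CS}. It is homeomorphic to $\RP^4$ \cite{HKT}.

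\begin{cor}\label{cor:RP4}
A homotopy $\RP^4$ with an origami form is the connected sum of $\RP^4$ and a homotopy sphere. In particular, the Cappell--Shaneson manifold has no origami form.
\end{cor}

\begin{proof}
In the proof above $B=S^2$ and $\widetilde Z\to B$ is the Hopf fibration. So $Z=\RP^3$, and a tubular neighborhood of $Z$ is $\RP^4$ with a ball removed. Its complement is the contractible manifold $W$. This proves the first claim. Every homotopy $4$-sphere is $h$-cobordant to $S^4$ \cite{KM}, and $\mathrm{Wh}(\Z/2)=0$. Hence such a connected sum is smoothly $s$-cobordant to $\RP^4$.
\end{proof}

In higher dimensions we use normal invariants. Write $\eta(h)\in[N,G/O]$ for the normal invariant of a homotopy equivalence $h$ with target $N$. We add normal invariants by Whitney sum. Let $H$ be the hyperplane bundle on complex projective space and $x=c_1(H)$. We need four standard facts.

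\begin{enumerate}
\item[(F1)] There are isomorphisms $[\CP^2,G/O]\cong\Z$ and $[\RP^4,G/O]\cong\Z/4$ under which $r^*$ is reduction modulo $4$. The bundle underlying $s\in\Z$ has $p_1=\pm24sx^2$ \cite[\S\S14C, 14D]{Wa}.
\item[(F2)] The odd surgery groups of $\Z/2$ with its nontrivial orientation character vanish \cite[Theorem 13A.1]{Wa}. So for $n\geq3$, a homotopy equivalence to $\RP^{2n}$ with trivial smooth (respectively topological) normal invariant is homotopic to a diffeomorphism (respectively homeomorphism).
\item[(F3)] At the prime $2$, maps to $G/\TOP$ are classified by classes $\ell\in H^{4*}(-;\Z_{(2)})$ and $k\in H^{4*+2}(-;\Z/2)$ of positive degree. Under Whitney sum, $k$ is additive and $1+8\ell$ is multiplicative \cite{BMM}, \cite[Chapter 4]{MM}.
\item[(F4)] After localization at $2$, the stably fiber homotopy trivial classes in $\widetilde{KO}(\CP^m)$ form the image of $\psi^3-1$. This image is spanned by the real classes underlying $H^{3j}-H^j$, $j\geq1$ \cite{Ad,AW}.
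\end{enumerate}

An equivariant self-map of $S^{2n}$, for the antipodal action, is determined up to equivariant homotopy by its degree. So every self-equivalence of $\RP^{2n}$ is homotopic to the identity, and a homotopy $\RP^{2n}$ has a well-defined normal invariant $\eta(M)$. We put
$$\theta(M)=\eta(M)|_{\RP^4}\in\Z/4.$$

Kitada and Nagura \cite{KN} showed that the first Pontryagin class of a homotopy $\CP^m$, for $m$ even, differs from the standard one by a multiple of $16$. We need one more factor of $2$, and like them we obtain it from the signature theorem. Below, $L$ is the Hirzebruch class.

\begin{lemma}\label{le:32}
Let $m\equiv2\pmod4$, and let $\zeta\in\widetilde{KO}(\CP^m)$ be stably fiber homotopy trivial. If $\langle L(\CP^m)L(\zeta),[\CP^m]\rangle=1$, then $p_1(\zeta)$ is divisible by $32$.
\end{lemma}

\begin{proof}
By (F4) we may write $\zeta=\sum_j n_j(H^{3j}-H^j)$ with $n_j\in\Z_{(2)}$. Put $z_j=\tanh(jx)$ and $z=z_1$. The triple angle formula gives
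$$p_1(\zeta)=8\Big(\sum_j n_jj^2\Big)x^2,\qquad
L(\zeta)=\prod_j\left(\frac{3z_j}{z_{3j}}\right)^{n_j}=\prod_j\left(1+\frac{8z_j^2}{3+z_j^2}\right)^{n_j}.$$
Let $c$ be the sum of the $n_j$ with $j$ odd. Since $\sum n_jj^2\equiv c\pmod4$, we must show that $4$ divides $c$.

We compute in $\Z_{(2)}[[z]]$. We have $z_2=2z/(1+z^2)\equiv0\pmod2$ and
$$z_{j+2}=\frac{z_j+z_2}{1+z_jz_2}\equiv z_j\pmod2.$$
So modulo $4$, the square $z_j^2$ is $z^2$ for $j$ odd and $0$ for $j$ even. Also $(1+8g)^{n_j}\equiv1+8n_jg\pmod{64}$ for any series $g$ without constant term. Therefore
$$L(\zeta)\equiv1+\frac{8cz^2}{3+z^2}\equiv1-8c\,(z^2+z^4+z^6+\cdots)\pmod{32}.$$
For any power series $F$,
$$\langle L(\CP^m)F(z),[\CP^m]\rangle=\operatorname{Res}_{x=0}\frac{F(z)\,dx}{z^{m+1}}=\operatorname{Res}_{z=0}\frac{F(z)\,dz}{z^{m+1}(1-z^2)},$$
which is the sum of the coefficients of $1,z^2,\dots,z^m$ in $F$. The hypothesis now reads $1\equiv1-8c\cdot\frac m2\pmod{32}$. As $\frac m2$ is odd, $4$ divides $c$.
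\end{proof}

\begin{proposition}\label{prop:theta}
Let $n\geq3$ with $n\equiv2,3\pmod4$. If a homotopy $\RP^{2n}$ has an origami form, then its invariant $\theta$ is zero.
\end{proposition}

\begin{proof}
Take $h\colon Y\to\CP^n$ and $B$ from Theorem~\ref{thm:structure}. Normal invariants are natural under transverse pullback, so $\eta(M)=r^*\eta(h)$. Stably we have
$$TY\cong h^*(T\CP^n+\zeta),\qquad TB\cong h^*(T\CP^{n-1}+\zeta),$$
where $\zeta$ is, up to sign, the fiber homotopy trivial class underlying $\eta(h)$. Orient $Y$ and $B$ so that $h$ and $h|_B$ have degree one. If $n\equiv2\pmod4$, then $Y$ has signature $1$, and we apply Lemma~\ref{le:32} with $m=n$. If $n\equiv3\pmod4$, then $B$ has signature $1$, and we apply it with $m=n-1$. In both cases $32$ divides $p_1(\zeta)$. By (F1), the integer $\eta(h)|_{\CP^2}$ is divisible by $4$, and $\theta(M)=0$.
\end{proof}

\begin{theorem}\label{thm:RP}
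For every $n\geq2$ with $n\equiv2,3\pmod4$, there is a manifold homeomorphic to $\RP^{2n}$ that has no origami form.
\end{theorem}

\begin{proof}
For $n=2$ this is Corollary~\ref{cor:RP4}. Let $n\geq3$. By (F4), an odd multiple of $H^3-H$ underlies some $\nu\in[\CP^n,G/O]$. Its first Pontryagin class is an odd multiple of $8x^2$, so $\nu|_{\CP^2}$ is odd by (F1). Hence $r^*(2\nu)$ restricts to $2\in\Z/4$ on $\RP^4$.

Let $\ell$ and $k$ be the classes of $\nu$ in (F3). The cohomology of $\CP^n$ is torsion-free, so the classes of $2\nu$ are $2\ell+8\ell^2$ and $0$. The reduced cohomology of $\RP^{2n}$ is killed by $2$. Thus $r^*(2\nu)$ is trivial in $[\RP^{2n},G/\TOP]$. Its surgery obstruction therefore vanishes, and it is the normal invariant of a smooth homotopy projective space $M$. By (F2), $M$ is homeomorphic to $\RP^{2n}$. Since $\theta(M)=2$, Proposition~\ref{prop:theta} shows that $M$ has no origami form.
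\end{proof}

In dimension six we obtain a complete answer.

\begin{cor}\label{cor:RP6}
A homotopy $\RP^6$ has an origami form if and only if it is diffeomorphic to $\RP^6$.
\end{cor}

\begin{proof}
Suppose that $M$ has an origami form, and keep the notation of Proposition~\ref{prop:theta}. The $4$-manifold $B$ has signature $1$, so $p_1(\zeta)=0$. A homotopy equivalence to $\CP^3$ that preserves $p_1$ is homotopic to a diffeomorphism \cite[\S14C]{Wa}. So $\eta(M)=r^*\eta(h)=0$, and (F2) applies. The converse is Example~\ref{ex:RP}.
\end{proof}

\section{Origami forms on exotic aspherical manifolds}\label{sec:aspherical}

In this section $n\geq3$. We change the smooth structure of the manifold $K\times X$ of Example~\ref{ex:Klein}, for a suitable $X$.

\begin{lemma}\label{le:X}
There is a closed aspherical symplectic manifold $X$ of dimension $2n-2$ such that:
\begin{enumerate}
\item $X$ is stably parallelizable;
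\item every subgroup of finite index in $\pi_1(X)$ has trivial center;
\item there are a map $g\colon X\to S^{2n-4}$ and a class $v\in H^2(X;\Z/2)$ such that the pullback $y\in H^{2n-4}(X;\Z)$ of the generator is torsion, and $\langle v\,y,[X]\rangle=1$ in $\Z/2$.
\end{enumerate}
Moreover, $X$ is the product of a $4$-manifold $X_0$ with surfaces, and $v$ comes from $X_0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a surface of genus two and let $T\to S^1$ be the mapping torus of its hyperelliptic involution. Choose a map $\Sigma\to S^1$ that has a section, and let $X_0\to\Sigma$ be the pullback of $T$. Then $T$ is a retract of $X_0$. The sum of an area form on the base and an invariant area form on the fiber is symplectic. Put $X=X_0\times\Sigma^{n-3}$.

The orientable $3$-manifold $T$ is parallelizable, so its vertical tangent bundle is stably trivial. This gives (1). Finite index subgroups of $\pi_1(\Sigma)$ have trivial center. So a central element of a finite index subgroup of $\pi_1(X)$ projects trivially to the base of $X_0$ and to the other factors. It is then central in a finite index subgroup of the fiber group, and hence trivial. This gives (2).

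The involution acts by $-1$ on $H_1(\Sigma;\Z)$, so $H^2(T;\Z)\cong H_1(T;\Z)\cong\Z\oplus(\Z/2)^4$. Choose a class of order two. It is nonzero modulo $2$, and it is represented by a map $T\to S^2$ because $\dim T=3$. Its pullback $y_0$ to $X_0$ is torsion and is still nonzero modulo $2$. Poincar\'e duality gives $v$ with $\langle v\,y_0,[X_0]\rangle=1$. Let $g$ be the resulting map $X\to S^2\times\Sigma^{n-3}$ followed by a map of degree one to $S^{2n-4}$.
\end{proof}

We recall what we need about topological manifolds \cite{KS,FQ}. A compact topological manifold $V$ with a smooth structure on its boundary has a {\bf Kirby--Siebenmann class} $\ks(V,\partial V)\in H^4(V,\partial V;\Z/2)$. It is an obstruction class of the stable tangent bundle. It vanishes if the smooth structure extends, and it is natural under restriction to submanifolds with normal vector bundles. Topological transversality holds in all dimensions \cite[\S9.5]{FQ}. Rational Pontryagin classes are defined and satisfy the signature theorem. Rokhlin's theorem takes the form
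\begin{equation}\label{eq:Rokhlin}
\langle\ks(Q),[Q]\rangle\equiv\sign(Q)/8\pmod2
\end{equation}
for a closed topological spin $4$-manifold $Q$ \cite[\S10.2]{FQ}.

The map $\TOP/O\to K(\Z/2,3)$ is $7$-connected. So by smoothing theory \cite[Essay IV]{KS}, each class $u\in H^3(J;\Z/2)$ on a closed $6$-manifold $J$ determines a second smooth structure on $J$. With the two structures on the ends of $J\times I$, we have $\ks(J\times I,\partial)=u\times e$, where $e$ generates $H^1(I,\partial I;\Z/2)$.

Choose $\kappa\in H^1(K;\Z/2)$ with $\langle\kappa,[\gamma]\rangle=1$. Give $K\times X_0$ the smooth structure determined by $\kappa\times v$, and let $M$ be its product with $\Sigma^{n-3}$. As a topological manifold $M$ is $K\times X$. On $M\times I$, with the new structure at $0$ and the standard one at $1$,
\begin{equation}\label{eq:ks}
\ks(M\times I,\partial)=\kappa\times v\times e.
\end{equation}

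\begin{lemma}\label{le:Mfolded}
The tangent bundles of $M$ and of $K\times X$ are both stably isomorphic to $\LL$. In particular, $M$ has a folded symplectic form.
\end{lemma}

\begin{proof}
For $K\times X$ this follows from $TK\cong\LL\oplus\R$ and Lemma~\ref{le:X}(1). For $M$ it is enough to treat $n=3$. The difference of the two stable tangent bundles is classified by a composite
$$M\longrightarrow\TOP/O\longrightarrow G/O\longrightarrow BO.$$
Since $\TOP/O$ is $2$-connected and $\pi_3(G/O)=0$, the middle map lifts to the $3$-connected cover of $G/O$. There the spin characteristic class $p_1/2$ is $24$ times a generator. As $H^4(\TOP/O;\Z)\cong\Z/2$, the difference bundle is spin with $p_1/2=0$. Such a bundle over a $6$-complex is stably trivial. Now apply Proposition~\ref{prop:folded} with $E$ trivial.
\end{proof}

Let $p\colon M\to X$ be the projection and let $\mu$ generate $H^{2n-2}(X;\Z/2)$. We first locate a component of the fold whose fibers are null-homotopic in $X$ but essential in $K$.

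\begin{lemma}\label{le:component}
Suppose that $M$ has an origami form. Then the fold has a component $Z\to B$, with associated disc bundle $D$, such that:
\begin{enumerate}
\item $\langle\kappa\times\mu,[Z]\rangle=1$;
\item $p|_Z$ extends to a map $D\to X$;
\item for each spin structure $\mathfrak s$ on $Z$, one of $\mathfrak s$ and $\mathfrak s+\kappa$ extends over $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $w_1(M)$ is dual to $\gamma\times X$, on which $\kappa\times\mu$ is nonzero. Lemma~\ref{le:fold} gives a component satisfying (1).

In particular $p^*\mu$ is nonzero on $Z$. So $p|_Z$ does not lift to a noncompact connected cover of $X$, and the image of $\pi_1(Z)$ has finite index in $\pi_1(X)$. The fiber maps to a central element of this image, which is trivial by Lemma~\ref{le:X}(2). Hence $p|_Z$ factors through $B$ up to homotopy. This proves (2).

If $\kappa$ vanished on the fiber, then $(\kappa\times\mu)|_Z$ would come from $H^{2n-1}(B;\Z/2)=0$, contrary to (1). So $\kappa$ is nonzero on the fiber, and its coboundary generates $H^2(D,Z;\Z/2)\cong\Z/2$. The obstruction to extending $\mathfrak s$ lies in this group, and replacing $\mathfrak s$ by $\mathfrak s+\kappa$ changes it by that coboundary. This proves (3).
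\end{proof}

\begin{theorem}\label{thm:aspherical}
The manifold $M$ has no origami form.
\end{theorem}

\begin{proof}
Suppose that it has one, and take $Z$ and $D$ from Lemma~\ref{le:component}. We will build a $4$-manifold that violates \eqref{eq:Rokhlin}.

\medskip\noindent{\bf A cobordism from $Z$ to a product.}
Let $\Z^w\subset\LL$ be the orientation local system, and let $\mathcal S=\LL/\Z^w$, a bundle of circles $\R/\Z$. Homotopy classes of sections of $\mathcal S$ correspond to $H^1(M;\Z^w)$. Since $Z$ is orientable, its normal bundle is isomorphic to $\LL|_Z$. The normal coordinate, extended by the constant $\frac12$, gives a smooth section $\sigma_0$ of $\mathcal S$ with transverse zero set $Z$.

Because $H^0(K;\Z^w)=0$, the K\"unneth formula gives $H^1(M;\Z^w)=H^1(K;\Z^w)$. So $\sigma_0$ is homotopic to the pullback $\sigma_1$ of a smooth section over $K$, which we take to have a transverse zero set $C\subset K$. Apply topological transversality to the homotopy, relative to its ends. We get a compact topological submanifold $N\subset M\times I$ with normal bundle $\LL|_N$ and
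$$\partial N=Z\ \sqcup\ (C\times X).$$
Here $Z$ is smooth in the new structure and $C\times X$ in the standard one. The two ends are homologous modulo $2$, so Lemma~\ref{le:component}(1) gives $\langle\kappa,[C]\rangle=1$. By \eqref{eq:ks},
\begin{equation}\label{eq:one}
\langle\ks(N,\partial N)\,p^*y,[N,\partial N]\rangle=\langle\kappa,[C]\rangle\,\langle v\,y,[X]\rangle=1.
\end{equation}

\medskip\noindent{\bf Closing the cobordism.}
Using $TK\cong\LL\oplus\R$ and cancelling the normal bundle, we identify the stable tangent bundle of $N$ with $p^*TX$. Fix a spin structure on $X$. It induces one on $N$, whose restriction to $C\times X$ is the product of a spin structure on $C$ with the fixed one on $X$. This remains true if we change the structure on $N$ by $\kappa$. So by Lemma~\ref{le:component} we may assume that
$$V=D\cup_Z N$$
is a topological spin manifold with boundary the spin product $C\times X$, and that $p|_N$ extends to a map $V\to X$.

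The transverse preimage in $V$ of a point of $X$ is a compact spin surface $F$ with spin boundary $C$. Hence
$$P=V\cup_{C\times X}(-F\times X)$$
is a closed topological spin $2n$-manifold. Using the projection on $F\times X$, we extend our map to $f\colon P\to X$. The pieces $D$ and $F\times X$ are smooth, so $\ks(P)$ is the image of $\ks(N,\partial N)$. By \eqref{eq:one}, we have $\langle\ks(P)\,f^*y,[P]\rangle=1$.

\medskip\noindent{\bf The contradiction.}
Let $Q\subset P$ be the transverse preimage of a point under $g\circ f\colon P\to S^{2n-4}$. It is a closed topological $4$-manifold with trivial normal bundle, Poincar\'e dual to $f^*y$. So $Q$ is spin and $\langle\ks(Q),[Q]\rangle=1$. On the other hand $y$ is torsion, so
$$\sign(Q)=\tfrac13\langle p_1(P)\,f^*y,[P]\rangle=0.$$
This contradicts \eqref{eq:Rokhlin}.
\end{proof}

\begin{remark}\label{rmk:stable}
The same proof shows that $M\#R$ has no origami form for any closed simply connected spin manifold $R$, for instance a connected sum of copies of $S^n\times S^n$. Pull all maps and classes back along the collapse $M\#R\to M$, which is an isomorphism on $\pi_1$, and choose $C\times X$ away from the connected sum. The spin structure on the virtual bundle $T(K\times X)-\LL$ extends over the summand $R$ and induces the required spin structure on $N$.
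\end{remark}

\section{Assembling the examples}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $n\geq2$ there are closed $2n$-manifolds $M_0$ and $M$ such that:
\begin{enumerate}
\item there is a homeomorphism $M\to M_0$ that pulls $TM_0$ back to a vector bundle stably isomorphic to $TM$;
\item $M_0$ has an origami form;
\item $M$ has a folded symplectic form, but no origami form.
\end{enumerate}
If $n\equiv2,3\pmod4$, we may take $M_0$ to be the toric origami manifold $\RP^{2n}$. If $n\geq3$, we may instead take $M_0$ to be aspherical with co\"orientable fold.
\end{theorem}

\begin{proof}
For $n\equiv2,3\pmod4$, combine Example~\ref{ex:RP}, Lemma~\ref{le:RPfolded} and Theorem~\ref{thm:RP}. For $n\geq3$, combine Example~\ref{ex:Klein}, Lemma~\ref{le:Mfolded} and Theorem~\ref{thm:aspherical}.
\end{proof}

\begin{remark}
For $n\equiv0,1\pmod4$ the congruence in Lemma~\ref{le:32} is not available, and we do not know whether $\RP^{2n}$ has a smooth structure with no origami form. Theorem~\ref{thm:structure} still holds in these dimensions. It shows that every origami homotopy $\RP^{2n}$ yields a closed symplectic manifold with the integral cohomology ring of $\CP^{n-1}$. Any restriction on the Pontryagin classes of such symplectic manifolds would therefore give further obstructions.
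\end{remark}

\end{document}
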